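\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\bar{D}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\height}{ht}

\title{A short proof of the Nichols algebra model\\ for the quantum cohomology of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirillov and Maeno realized the small quantum cohomology ring of $G/B$ inside
the cross product of two Nichols algebras. We give a short proof of their
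theorem. The cross product contains the full endomorphism algebra of
$H^*(G/B)$, and their model is the regular representation of quantum
cohomology, placed inside this matrix algebra.
\end{abstract}

\section*{Introduction}

The subject of this note is a theorem of Kirillov and Maeno \cite{KM2}, which
expresses the quantum cohomology of a flag variety through multiplications and
twisted derivations on a Nichols algebra. Its background is as follows. Fomin
and Kirillov \cite{FK} found the cohomology ring of the flag variety of type
$A$ inside a noncommutative quadratic algebra, and analogues for other root
systems were constructed in \cite{KM1}. Milinski and Schneider \cite{MS} and
Majid \cite{Maj2} connected the quadratic algebra with a Nichols algebra
$\cB(V)$. Bazlov \cite{Ba} then embedded both the coinvariant algebra and the
nilCoxeter algebra of any finite Coxeter group in $\cB(V)$. On the quantum
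side, multiplication by a divisor class is given by an explicit operator built
from divided differences; see Fomin, Gelfand and Postnikov \cite{FGP} for type
$A$, and Peterson's formula \cite{FW,Mar1} in general. Kirillov and Maeno
obtained their model by replacing these divided differences with twisted
derivations.

Let $G$ be a simply connected complex semisimple group, with Borel subgroup
$B$, Cartan subalgebra $\h$ and Weyl group $W$. Write $\Delta\supset\Delta_+$
for the roots and the positive roots, $\alpha_1,\dots,\alpha_n$ for the simple
roots, and $s_i=s_{\alpha_i}$. Put $R=\CC[q_1,\dots,q_n]$. The algebra
$\cB(V)\otimes\tilde{\cB}(V)$ and the linear map $\tilde\mu$ in the following
statement are defined in Section~1.

\begin{mainthm}[Kirillov and Maeno]
The $R$-subalgebra of $R\otimes(\cB(V)\otimes\tilde{\cB}(V))$ generated by the
image of $\tilde\mu$ is commutative, and is isomorphic to the small quantum
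cohomology ring $QH^*(G/B)$.
\end{mainthm}

The proof in \cite{KM2} starts from Bazlov's results and has three steps.
Commutativity is checked by expanding a product and matching its terms through
a bijection between pairs of roots, which rests on the analysis of root
systems in \cite[Section 3]{Mar2}. Next, the quantum Chevalley formula shows
that the relations of Givental and Kim annihilate Bazlov's copy of
$H=H^*(G/B)$. Finally, a brief appeal to an associated graded algebra is used
to pass from this module to the algebra itself.

We replace these steps by one observation, in which the quantum parameters
play no part: \emph{Bazlov's copy of $H$ and the simple twisted derivations
generate a subalgebra isomorphic to $\End(H)$}. Identities in this subalgebra
can therefore be tested on $H$, where $\tilde\mu(x)$ is quantum multiplication
by $x$. This gives commutativity and the isomorphism together. No commutator
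of quantum operators is computed, and neither a presentation of $QH^*(G/B)$
nor a filtration is needed. We also prove the two results of Bazlov that we
use. For the braid relations, a few lines with the Leibniz rule take the place
of the computation of Woronowicz symmetrizers along paths in the Bruhat graph
in \cite[Section 6]{Ba}. Apart from the construction of the Nichols algebra,
we quote only the classical description of $H$ and the quantum Chevalley
formula, both of which are also used in \cite{KM2}.

Several ideas come from earlier work. The statement and the method of Lemma~2
are Bazlov's. That multiplications and divided differences generate $\End(H)$
is a classical fact about the nil-Hecke algebra. Mar\'e \cite[Lemma 3.3]{Mar1}
used the associativity of the quantum product, in the same spirit as we do, to
show that Peterson's operators commute on the polynomial ring. Nil-Hecke
algebras appear in connection with Nichols algebras in the introduction of
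\cite{KM3} and, for affine Weyl groups, in \cite{KM4}. Bazlov and Berenstein
\cite{BB} embed restricted rational Cherednik algebras in a closely related
cross product.

\section{Preliminaries}

Let $V$ be the complex vector space spanned by symbols $[\alpha]$,
$\alpha\in\Delta$, subject to $[-\alpha]=-[\alpha]$. It is a Yetter--Drinfeld
module over $W$: the action is $w[\alpha]=[w\alpha]$, and $[\alpha]$ has
$W$-degree $s_\alpha$. Its braiding is
$\psi([\alpha]\otimes v)=s_\alpha(v)\otimes[\alpha]$. We identify $V$ with
$V^*$ by the $W$-invariant form for which the $[\alpha]$, $\alpha\in\Delta_+$,
are orthonormal.

The tensor algebra $T(V)$ is a braided Hopf algebra in which $V$ is primitive,
and the form extends to a Hopf pairing on it. The \emph{Nichols algebra}
$\cB=\cB(V)$ is the quotient of $T(V)$ by the kernel of this pairing; see
\cite{Maj1} or \cite[Sections 2--4]{Ba}. Thus $\cB$ is a graded braided Hopf
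algebra generated by $\cB^1=V$, with $\cB^0=\CC$. It has a non-degenerate,
graded, $W$-invariant pairing such that
$\pair{ab}{u}=\pair{a}{u_{(2)}}\pair{b}{u_{(1)}}$, where
$u\mapsto u_{(1)}\otimes u_{(2)}$ is the coproduct.

Write $g_y$ for the $W$-degree of a $W$-homogeneous element $y$. The algebra
$\tilde{\cB}=\tilde{\cB}(V)$ is the space $\cB$ with the multiplication
composed with the inverse braiding, that is, $a*b=b\,g_b^{-1}(a)$. It is also
generated by $V$, since $[\alpha]y=s_\alpha(y)*[\alpha]$.

\begin{dfn}
For $W$-homogeneous $y\in\cB$, let $\bD_y$ be the operator
\[ \bD_y(u)=\pair{y}{u_{(2)}}\,g_y(u_{(1)}) \]
on $\cB$, and extend this linearly in $y$. The operators
$\bD_\alpha=\bD_{[\alpha]}$ are the \emph{twisted derivations}. We abbreviate
$\bD_{\alpha_i}$ to $\bD_i$.
\end{dfn}

The multiplicativity of the coproduct gives
\begin{equation}\label{leibniz}
\bD_\alpha(v)=\pair{[\alpha]}{v}\quad(v\in V),\qquad
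\bD_\alpha(uu')=\bD_\alpha(u)\,u'+s_\alpha(u)\,\bD_\alpha(u'),
\end{equation}
and its coassociativity gives
\[ \bD_a\bD_b(u)=\pair{b}{u_{(3)}}\pair{g_b^{-1}a}{u_{(2)}}\,g_ag_b(u_{(1)})
=\bD_{a*b}(u). \]
The constant term of $\bD_y(u)$ is $\pair{y}{u}$. Hence the non-degeneracy of
the pairing, in its two arguments, says the following.
\begin{itemize}
\item[(N1)] The representation $y\mapsto\bD_y$ of $\tilde{\cB}$ is faithful.
\item[(N2)] A homogeneous element of $\cB$ of positive degree is zero if all
the $\bD_\alpha$ annihilate it.
\end{itemize}

Let $\cD=\cB\otimes\tilde{\cB}$ be the cross product of \cite{KM2}. By (N1) we
may write $u\bD_y$ for $u\otimes y$. Both factors are subalgebras of $\cD$,
and the cross relation is the Leibniz rule:
\begin{equation}\label{cross}
\bD_\alpha\cdot u=\bD_\alpha(u)+s_\alpha(u)\,\bD_\alpha\qquad(u\in\cB).
\end{equation}
So $\cD$ acts on $\cB$, the first factor acting by left multiplication.

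\begin{lem}
The $\bD_i$ satisfy $\bD_i^2=0$ and the braid relations of $W$.
\end{lem}

\begin{proof}
Since $V$ generates $\cB$, an operator $E$ on $\cB$ vanishes if $E(1)=0$ and,
for some $w\in W$,
\begin{equation}\label{test}
E(vu)=w(v)E(u)\qquad(v\in V,\ u\in\cB).
\end{equation}
For any word $w=s_{i_1}\cdots s_{i_l}$, put
$\beta_k=s_{i_l}\cdots s_{i_{k+1}}(\alpha_{i_k})$. Iterating \eqref{leibniz},
we get
\begin{equation}\label{iterate}
\begin{split}
\bD_{i_1}\cdots\bD_{i_l}(vu)={}&w(v)\,\bD_{i_1}\cdots\bD_{i_l}(u)\\
&+\sum_{k=1}^l\pair{[\beta_k]}{v}\,
\bD_{i_1}\cdots\widehat{\bD_{i_k}}\cdots\bD_{i_l}(u),
\end{split}
\end{equation}
where the hat marks an omitted factor. For the word $s_is_i$ we have
$\beta_1=-\beta_2$, so the sum cancels. Then $\bD_i^2$ satisfies \eqref{test},
and is zero.

Now let $i\ne j$ and let $m$ be the order of $s_is_j$. Let
$P_i=\cdots\bD_j\bD_i$ and $P_j=\cdots\bD_i\bD_j$ be the alternating products
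of $m-1$ factors. The braid relation is $P_j\bD_i=P_i\bD_j$. Apply
\eqref{iterate} to $P_j\bD_i$. The terms with $1<k<m$ contain a square and
vanish. Clearly $\beta_m=\alpha_i$. The braid relation in $W$ reads
$s_{i_1}\cdots s_{i_m}=s_{i_2}\cdots s_{i_m}s_j$, so $\beta_1=\pm\alpha_j$,
and the sign is positive because the word is reduced. Therefore
\[ P_j\bD_i(vu)=w(v)\,P_j\bD_i(u)+\pair{[\alpha_i]}{v}P_j(u)
+\pair{[\alpha_j]}{v}P_i(u). \]
Exchanging $i$ and $j$ changes neither $w$ nor the sum of the last two terms.
So $P_j\bD_i-P_i\bD_j$ satisfies \eqref{test}, and is zero.
\end{proof}

Consequently $\bD_w=\bD_{i_1}\cdots\bD_{i_l}$ does not depend on the reduced
word $w=s_{i_1}\cdots s_{i_l}$, and $\bD_i\bD_w$ is either $\bD_{s_iw}$ or
zero.

Fix nonzero constants $c_\alpha$, $\alpha\in\Delta$, with
$c_{w\alpha}=c_\alpha$ for all $w\in W$. Put
$c(w)=c_{\alpha_{i_1}}\cdots c_{\alpha_{i_l}}$. This too is independent of the
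reduced word, as $\alpha_i$ and $\alpha_j$ are conjugate when $s_is_j$ has odd
order. For a positive coroot $\alpha^\vee=\sum m_i\alpha_i^\vee$, put
$q^{\alpha^\vee}=\prod q_i^{m_i}$ and $\height(\alpha^\vee)=\sum m_i$. Let
$\tilde\Delta_+$ consist of the $\alpha\in\Delta_+$ with
$l(s_\alpha)=2\height(\alpha^\vee)-1$.

\begin{dfn}[\cite{Ba,KM2}]
For $x\in\h^*$, define $\mu(x)\in V$ and $\tilde\mu(x)\in R\otimes\cD$ by
\begin{align*}
\mu(x)&=\sum_{\alpha\in\Delta_+}c_\alpha\pair{x}{\alpha^\vee}[\alpha],\\
\tilde\mu(x)&=\mu(x)+\sum_{\alpha\in\tilde\Delta_+}\pair{x}{\alpha^\vee}\,
q^{\alpha^\vee}c(s_\alpha)^{-1}\bD_{s_\alpha}.
\end{align*}
\end{dfn}

The map $\mu$ is $W$-equivariant, because $\mu(x)$ is half of the same sum
taken over all of $\Delta$.

\section{Main result}

We first state the two facts about $G/B$ that we use. Let
$\partial_\alpha f=(f-s_\alpha f)/\alpha$ be the divided difference operator
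on $\Sym(\h^*)$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, let
$\partial_w=\partial_{\alpha_{i_1}}\cdots\partial_{\alpha_{i_l}}$.

\medskip\noindent
\emph{Classical cohomology} \cite{Bo,BGG}. The ring $H=H^*(G/B,\CC)$ is the
quotient of $\Sym(\h^*)$ by the ideal generated by the homogeneous
$W$-invariants of positive degree. We grade it by polynomial degree. The
operators $\partial_w$ are well defined and act on $H$. The Schubert classes
$\sigma_w$, $w\in W$, form a basis of $H$, and $\partial_z\sigma_w$ equals
$\sigma_{wz^{-1}}$ if $l(wz^{-1})=l(w)-l(z)$ and is zero otherwise. In
particular,
\begin{equation}\label{dual}
\partial_z\sigma_w=\delta_{z,w}\qquad\text{if }l(z)\ge l(w).
\end{equation}

\noindent
\emph{Quantum Chevalley formula} (Peterson; see \cite[Section 10]{FW}, and
\cite[Section 3]{Mar1} for this form of it). The ring $QH^*(G/B)$ is the
module $R\otimes H$ with a commutative, associative, $R$-bilinear product
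$\circ$ having unit $1$. For $x\in\h^*$ and $f\in H$,
\begin{equation}\label{chev}
x\circ f=xf+\sum_{\alpha\in\tilde\Delta_+}\pair{x}{\alpha^\vee}\,
q^{\alpha^\vee}\partial_{s_\alpha}f.
\end{equation}

\begin{lem}
The map $\mu$ extends to an injective $W$-equivariant algebra homomorphism
$\mu:H\to\cB$, and for $f\in H$ and $w\in W$,
\begin{equation}\label{intertwine}
\bD_w(\mu(f))=c(w)\,\mu(\partial_wf).
\end{equation}
\end{lem}

\begin{proof}
For $x,y\in\h^*$, the rule \eqref{leibniz} gives
\[ \bD_\alpha(\mu(x)\mu(y))=c_\alpha\,\mu\bigl(\pair{x}{\alpha^\vee}y
+\pair{y}{\alpha^\vee}x-\pair{x}{\alpha^\vee}\pair{y}{\alpha^\vee}\alpha\bigr).
\]
This is symmetric in $x$ and $y$, so $\mu(x)$ and $\mu(y)$ commute by (N2).
Thus $\mu$ extends to an equivariant homomorphism on $\Sym(\h^*)$. The maps
$\bD_\alpha\mu$ and $c_\alpha\mu\,\partial_\alpha$ agree on $\h^*$ and obey the
same Leibniz rule, so they are equal. By (N2) again, $\mu$ annihilates the
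homogeneous invariants of positive degree. Hence it descends to $H$ and
satisfies \eqref{intertwine}. If $f=\sum a_w\sigma_w\ne0$, choose $w$ of
maximal length with $a_w\ne0$. Then $\bD_w(\mu(f))=c(w)a_w\ne0$ by
\eqref{dual}, so $\mu(f)\ne0$.
\end{proof}

\begin{prop}
The subspace $\cA=\sum_{w\in W}\mu(H)\bD_w$ is a subalgebra of $\cD$ and
preserves $\mu(H)\subset\cB$. Its action on $\mu(H)\cong H$ is an isomorphism
\[ \rho:\cA\longrightarrow\End(H),\qquad
\rho(\mu(f)\bD_w)=c(w)\,f\,\partial_w. \]
\end{prop}

\begin{proof}
By \eqref{cross} and Lemma 2,
\[ \bD_i\cdot\mu(f)\bD_w=c_{\alpha_i}\mu(\partial_{\alpha_i}f)\bD_w
+\mu(s_if)\bD_i\bD_w, \]
which lies in $\cA$ by Lemma 1. So $\cA$ is stable under left multiplication
by $\mu(H)$ and by the $\bD_i$, and is the subalgebra that they generate. By
\eqref{intertwine} it preserves $\mu(H)$ and acts there by the stated formula.

Let $E=\sum_z\mu(f_z)\bD_z$ with the $f_z\in H$ not all zero, and choose $w$ of
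minimal length with $f_w\ne0$. By \eqref{dual},
$\rho(E)\sigma_w=c(w)f_w\ne0$. Hence $\rho$ is injective and the sum defining
$\cA$ is direct. It follows that $\dim\cA=|W|^2=\dim\End(H)$.
\end{proof}

\begin{thm}
There is an injective homomorphism of $R$-algebras
\[ \iota:QH^*(G/B)\longrightarrow R\otimes\cD \]
with $\iota(x)=\tilde\mu(x)$ for $x\in\h^*$. Its image is the $R$-subalgebra
generated by $\tilde\mu(\h^*)$, which is therefore commutative and isomorphic
to $QH^*(G/B)$.
\end{thm}

\begin{proof}
Extend $\rho$ to an isomorphism $R\otimes\cA\to\End_R(R\otimes H)$. For
$a\in QH^*(G/B)$, let $L_a$ be the operator $f\mapsto a\circ f$, and put
$\iota(a)=\rho^{-1}(L_a)$. This is a homomorphism of $R$-algebras, and it is
injective because $L_a(1)=a$. For $x\in\h^*$, the element $\tilde\mu(x)$ lies
in $R\otimes\cA$, and
\[ \rho(\tilde\mu(x))=x+\sum_{\alpha\in\tilde\Delta_+}\pair{x}{\alpha^\vee}\,
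q^{\alpha^\vee}\partial_{s_\alpha}=L_x \]
by \eqref{chev}. So $\iota(x)=\tilde\mu(x)$.

It remains to see that $\h^*$ generates $QH^*(G/B)$ over $R$. It generates
$H$, and for homogeneous $f$ the difference $x\circ f-xf$ is an $R$-linear
combination of classes of degree less than $\deg f$. Induction on the degree
finishes the proof.
\end{proof}

We can now extend $\tilde\mu$ to a homomorphism of $R$-algebras on
$R\otimes\Sym(\h^*)$. The remaining statements of \cite{KM2} about this map
follow at once.

\begin{cor}
Let $P\in R\otimes\Sym(\h^*)$, and let $P^\circ\in QH^*(G/B)$ be its value
computed with the quantum product.
\begin{itemize}
\item[\rm(1)] We have $\tilde\mu(P)=0$ if and only if $P^\circ=0$. Thus the
kernel of $\tilde\mu$ is the ideal of quantum relations, whose generators were
determined in \cite{GK,Ki}.
\item[\rm(2)] We have $\tilde\mu(P)(1)=\mu(P^\circ)$. In particular
$\tilde\mu(P)(1)=\mu(\sigma_w)$ whenever $P$ represents $\sigma_w$, as the
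quantum Schubert polynomials of \cite{FGP} and their analogues in \cite{Mar1}
do.
\end{itemize}
\end{cor}

\begin{proof}
We have $\tilde\mu(P)=\iota(P^\circ)$, and $\iota(a)(1)=\mu(L_a(1))=\mu(a)$.
\end{proof}

\begin{rem}
We have normalized $\tilde\mu$ with the pairing $\pair{x}{\alpha^\vee}$, as in
the operators $\eta_\alpha$ of \cite{KM2}. The definition there is written
with $(x,\alpha)$, after identifying $\h$ with $\h^*$. Any such identification
by an invariant form gives $(x,\alpha)=k_\alpha\pair{x}{\alpha^\vee}$ with
nonzero $W$-invariant constants $k_\alpha$, and Theorem 1 covers this choice
as well. Indeed, by \cite[Lemma 3.1]{Mar2}, each $\alpha\in\tilde\Delta_+$ has
the form $s_{i_r}\cdots s_{i_2}(\alpha_{i_1})$, where
$s_\alpha=s_{i_r}\cdots s_{i_2}s_{i_1}s_{i_2}\cdots s_{i_r}$ is reduced and
$\alpha^\vee=\alpha_{i_1}^\vee+\cdots+\alpha_{i_r}^\vee$. Inserting the factors
$k_\alpha$ in Definition 2 therefore amounts to replacing $c_\alpha$ by
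$k_\alpha c_\alpha$ and applying the automorphism
$q_i\mapsto k_{\alpha_i}^2q_i$ of $R$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ba} Y. Bazlov, {\it Nichols--Woronowicz algebra model for Schubert
calculus on Coxeter groups,} J. Algebra {\bf 297} (2006), 372--399;
math/0409206.
\bibitem{BB} Y. Bazlov and A. Berenstein, {\it Braided doubles and rational
Cherednik algebras,} Adv. Math. {\bf 220} (2009), 1466--1530; arXiv:0706.0243.
\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, {\it Schubert
cells and cohomology of the spaces $G/P$,} Russian Math. Surveys {\bf 28}
(1973), 1--26.
\bibitem{Bo} A. Borel, {\it Sur la cohomologie des espaces fibr\'es principaux
et des espaces homog\`enes de groupes de Lie compacts,} Ann. of Math. {\bf 57}
(1953), 115--207.
\bibitem{FGP} S. Fomin, S. Gelfand and A. Postnikov, {\it Quantum Schubert
polynomials,} J. Amer. Math. Soc. {\bf 10} (1997), 565--596.
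\bibitem{FK} S. Fomin and A. N. Kirillov, {\it Quadratic algebras, Dunkl
elements, and Schubert calculus,} Advances in Geometry, Progr. Math.
{\bf 172}, Birkh\"auser, 1999, 147--182.
\bibitem{FW} W. Fulton and C. Woodward, {\it On the quantum product of
Schubert classes,} J. Algebraic Geom. {\bf 13} (2004), 641--661.
\bibitem{GK} A. Givental and B. Kim, {\it Quantum cohomology of flag manifolds
and Toda lattices,} Comm. Math. Phys. {\bf 168} (1995), 609--641.
\bibitem{Ki} B. Kim, {\it Quantum cohomology of flag manifolds $G/B$ and
quantum Toda lattices,} Ann. of Math. {\bf 149} (1999), 129--148.
\bibitem{KM1} A. N. Kirillov and T. Maeno, {\it Noncommutative algebras related
with Schubert calculus on Coxeter groups,} European J. Combin. {\bf 25}
(2004), 1301--1325.
\bibitem{KM2} A. N. Kirillov and T. Maeno, {\it A note on quantization
operators on Nichols algebra model for Schubert calculus on Weyl groups,}
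Lett. Math. Phys. {\bf 72} (2005), 233--241; math/0412069.
\bibitem{KM3} A. N. Kirillov and T. Maeno, {\it On some noncommutative algebras
related to $K$-theory of flag varieties, part I,} math/0504290.
\bibitem{KM4} A. N. Kirillov and T. Maeno, {\it Affine nil-Hecke algebras and
braided differential structure on affine Weyl groups,} Publ. Res. Inst. Math.
Sci. {\bf 48} (2012), 215--228.
\bibitem{Maj1} S. Majid, {\it Foundations of quantum group theory,} Cambridge
University Press, 1995.
\bibitem{Maj2} S. Majid, {\it Noncommutative differentials and Yang--Mills on
permutation groups $S_N$,} Lect. Notes Pure Appl. Math. {\bf 239} (2004),
189--214.
\bibitem{Mar1} A.-L. Mar\'e, {\it Polynomial representatives of Schubert
classes in $QH^*(G/B)$,} Math. Res. Lett. {\bf 9} (2002), 757--769;
math/0205309.
\bibitem{Mar2} A.-L. Mar\'e, {\it The combinatorial quantum cohomology ring of
$G/B$,} J. Algebraic Combin. {\bf 21} (2005), 331--349; math/0301257.
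\bibitem{MS} A. Milinski and H.-J. Schneider, {\it Pointed indecomposable Hopf
algebras over Coxeter groups,} Contemp. Math. {\bf 267} (2000), 215--236.
\end{thebibliography}
\end{document}
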